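# Do Tests Based on PCA Work for Rough Functional Time Series?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference for functional time series usually starts with a projection on a few empirical principal components, and its justification rests on their consistency. Kutta, Dörnemann and Kokoszka (2026) showed that consistency fails for rough curves. We determine what then happens to the inference. For stationary Gaussian curves whose effective rank is at most of the order of the sample size, we prove that functional PCA acts on the scores as an explicit linear filter. No eigengap, limiting spectrum or separability is assumed, so the result holds below, at and above the phase transition. The filter distorts autocorrelations, but it cancels in the standard CUSUM test. That test keeps its asymptotic level and has the local power it would have if its directions were fixed in advance. In contrast, the equally standard test that projects on long-run principal components rejects a true null hypothesis with probability tending to one, even for independent curves. The main tool is a general lower bound on the spacings of the leading empirical eigenvalues, obtained from Caffarelli's contraction theorem.

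## 1 Introduction

Functional principal component analysis (FPCA) is rarely an end in itself. Its usual purpose is to replace curves by short vectors of scores, to which multivariate tests and time series models are then applied (Horváth and Kokoszka, 2012). The classical proofs all follow one route. The empirical eigenfunctions converge to the true ones, so the empirical scores may be replaced by the true scores.

Kutta, Dörnemann and Kokoszka (2026), henceforth KDK, showed that this route is closed for rough data. In their model, the curves are independent and Gaussian, and the effective rank is proportional to the sample size $N$. The empirical eigenfunctions are then inconsistent, and beyond a critical roughness they are uninformative.

This puts the subsequent analysis in doubt. KDK found in a resampling experiment that a test for the mean becomes conservative, and they left open how unstable eigenfunctions affect rejection rates. Moreover, their temperature and discharge curves are recorded year after year. For such data, serial dependence must be allowed, and a basic question is whether the mean has changed. Two procedures are commonly used to answer it.

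**Example 1** One projects the curves on the leading eigenfunctions of the empirical covariance operator. The CUSUM process of the scores is then normalized by an estimate of their long-run variance. This is the test of Hörmann and Kokoszka (2010), which extends that of Berkes et al. (2009).

**Example 2** One first estimates the long-run covariance operator and projects on its leading eigenfunctions. The same statistic is computed from these scores. This is the pivotal stationarity test of Horváth, Kokoszka and Rice (2014).

**Interpretation** Classical theory assigns the same null limit to both tests. For rough data it covers neither. The directions are then strongly adapted to the very noise that is projected on them, and the empirical scores do not approximate the true scores.

**Main contributions** We describe the empirical scores directly. *They behave like a stationary Gaussian series, obtained by projecting an independent copy of the data on the empirical eigenfunctions and applying a linear filter. As a consequence, the test of Example 1 is asymptotically exact, whether or not FPCA is informative. The test of Example 2 has asymptotic size one in the model of KDK.* We also find the local power of the first test, explain the conservativeness observed by KDK, and show that FPCA exaggerates persistence.

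**Organization of the paper** Section 2 presents the model and the results and relates them to earlier work. All proofs are in Section A of the Supplement. Section B states the published results on which they rely.

## 2 Main results

### 2.1 Definitions and notations

We work in $L^2([0,1])$, complexified when needed. The inner product is linear in its first argument, and $(x\otimes y)f=\langle f,y\rangle x$. For operators, $\|\cdot\|$ is the operator norm, $\|\cdot\|_{\rm HS}$ the Hilbert–Schmidt norm and $\preceq$ the semidefinite order.

For a stationary sequence $(X_t)$ with mean $m$, put

$$\Gamma_\ell=\mathbb E\,(X_{t+\ell}-m)\otimes(X_t-m),\qquad C=\Gamma_0,\qquad \mathcal F(\omega)=\sum_{\ell\in\mathbb Z}\Gamma_\ell e^{-\mathrm i\ell\omega}.$$

The eigenvalues of $C$ are $\lambda_1\ge\lambda_2\ge\dots$, with eigenfunctions $e_i$. The empirical covariance operator

$$\widehat C=\frac1N\sum_{t=1}^N(X_t-\bar X)\otimes(X_t-\bar X)$$

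has eigenvalues $\hat\lambda_i$ and a complete system of eigenfunctions $\hat e_i$. Their signs are chosen by independent fair coins, which affects none of the tests.

Fix $k\ge1$ and an integer bandwidth $h$ with $h\to\infty$ and $h/N\to0$. The scores, their Bartlett long-run variance estimate and the CUSUM statistic are

$$\xi_t=\big(\langle X_t-\bar X,\hat e_j\rangle\big)_{j\le k},\qquad \widehat\Sigma=\frac1N\sum_{s,t=1}^N\Big(1-\frac{|s-t|}h\Big)_+\xi_s\xi_t^\top,$$

$$T_N=\frac1{N^2}\sum_{s=1}^N\Big(\sum_{t\le s}\xi_t\Big)^{\!\top}\widehat\Sigma^{-1}\Big(\sum_{t\le s}\xi_t\Big).$$

The statistic $T_N^{\rm LR}$ of Example 2 is defined in the same way, with the $\hat e_j$ replaced by the leading eigenfunctions of

$$\widehat{\mathcal L}=\frac1N\sum_{s,t=1}^N\Big(1-\frac{|s-t|}h\Big)_+(X_s-\bar X)\otimes(X_t-\bar X).$$

Both tests reject above the $(1-\alpha)$-quantile $q_{1-\alpha}$ of $\int_0^1\|B(x)\|^2dx$, where $B$ is a standard $k$-dimensional Brownian bridge.

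### 2.2 A model for rough functional time series

The law of the series may depend on $N$ in any way, subject to the following conditions with a fixed constant $\kappa\ge1$.

**(A-1)** (On the data) $(X_t)$ is stationary and Gaussian.

**(A-2)** (On the dependence) For all $\ell,\omega$ and all functions $x,y$,

$$|\langle\Gamma_\ell x,y\rangle|\le\kappa e^{-|\ell|/\kappa}\|C^{1/2}x\|\,\|C^{1/2}y\|,\qquad \mathcal F(\omega)\succeq C/\kappa .$$

**(A-3)** (On the roughness) $\lambda_1=1$, $\lambda_k\ge1/\kappa$ and $\operatorname{Tr}C\le\kappa N$.

**Remark 2.1.**

1) The condition $\lambda_1=1$ only fixes the scale. The model of KDK has independent curves and eigenvalues $s_1,\dots,s_K,b(1/N),b(2/N),\dots$ for an integrable bulk function $b$. After scaling, it satisfies (A-1)–(A-3) for all their bulk functions and all spikes. Critical spikes, multiple eigenvalues and smooth data are covered too. Since the sequence of laws is arbitrary, the conclusions under (A-1)–(A-3) are uniform over this class.

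2) Condition (A-2) holds, for instance, for a functional AR(1) process whose operator $\Psi$ satisfies $\|C^{-1/2}\Psi C^{1/2}\|\le\rho<1$. The operators $\Gamma_\ell$ need not commute or be symmetric.

3) For independent Gaussian vectors, Läuter, Glimm and Kropf (1998) derived exact tests on principal component scores from rotation invariance, which serial dependence destroys. Lee, Zou and Wright (2010) computed the inflation of in-sample scores for independent data and separated spikes. Onatski (2012) and Ding and Yang (2021) studied inconsistent components under dependence with a separable covariance. Choi and Yuan (2024) and Lyu and Yuan (2025) allow dependent noise, with factors strong enough to be estimated consistently. Onatski and Wang (2021) showed that PCA creates spurious structure in nonstationary data. We know of no earlier result of the following kind under (A-1)–(A-3).

### 2.3 FPCA as a linear filter

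**Preliminaries** For $j\le k$, define

$$\hat\theta_j(\omega)=\frac1N\sum_{i>k}\frac{\langle\mathcal F(\omega)\hat e_i,\hat e_i\rangle}{\hat\lambda_j-\hat\lambda_i},\qquad \widehat D(\omega)=\operatorname{diag}\Big(\frac1{1-\hat\theta_j(\omega)}\Big)_{j\le k},$$

$$\widehat F(\omega)=\big(\langle\mathcal F(\omega)\hat e_j,\hat e_i\rangle\big)_{i,j\le k},\qquad \hat f(\omega)=\widehat D(\omega)\widehat F(\omega)\widehat D(\omega).\tag{2.1}$$

The matrix $\widehat F$ is the spectral density of an independent copy of the series, projected on $\hat e_1,\dots,\hat e_k$. The filter $\widehat D$ accounts for using the same data twice. These objects are random and need not converge.

**Theorem 2.2.** *Suppose that (A-1)–(A-3) hold. Then, as $N\to\infty$:*

*(i) There is $c=c(k,\kappa)>0$ such that, with probability tending to one, $\hat\lambda_1>\dots>\hat\lambda_{k+1}$, and for all $\omega$ and $j\le k$,*

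$$0\le\hat\theta_j(\omega)\le1-c,\qquad c\operatorname{Id}\preceq\hat f(\omega)\preceq c^{-1}\operatorname{Id}.$$

*(ii) In the Skorokhod space,*

$$\Big(\hat f(0)^{-1/2}\frac1{\sqrt N}\sum_{t\le Nx}\xi_t\Big)_{x\in[0,1]}\overset d\to B .$$

*(iii) $\widehat\Sigma-\hat f(0)\overset P\to0$, and for every fixed $\ell\ge0$,*

$$\frac1N\sum_{t=1}^{N-\ell}\xi_{t+\ell}\xi_t^\top-\frac1{2\pi}\int_{-\pi}^{\pi}e^{\mathrm i\ell\omega}\hat f(\omega)\,d\omega\overset P\to0 .$$

**Interpretation for FPCA** For a fixed law with distinct eigenvalues, $\hat\theta_j=O_P(1/N)$ and the filter disappears. For rough data it does not, because

$$\hat\theta_j(\omega)\ge\frac{\operatorname{Tr}C-k}{\kappa N\hat\lambda_1}.$$

Two consequences are immediate.

First, let the curves be independent. Then $\hat\theta_j$ does not depend on $\omega$, and (iii) with $\ell=0$ gives $\widehat F=\operatorname{diag}((1-\hat\theta_j)^2\hat\lambda_j)+o_P(1)$. Since $\bar X$ is independent of $\widehat C$, the one-sample statistic satisfies

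$$\sum_{j\le k}\frac{N\langle\bar X-m,\hat e_j\rangle^2}{\hat\lambda_j}=\sum_{j\le k}(1-\hat\theta_j)^2Z_j^2+o_P(1),$$

with i.i.d. standard normal $Z_j$ independent of $\widehat C$. This quantifies the conservativeness seen by KDK, also for subcritical components.

Second, let $\Gamma_\ell=\rho^{|\ell|}C$ with $0<\rho<1$ and $\operatorname{Tr}C\asymp N$. Write $\mathcal F=\varphi C$. Each score series has spectral density proportional to $\varphi/(1-\vartheta\varphi)^2$, with $\vartheta$ bounded away from zero. Since $\varphi$ increases with $\cos\omega$, Chebyshev's association inequality shows that the lag-one autocorrelation of the scores stays above $\rho$. On new data, every projection has autocorrelation exactly $\rho$. An autoregression fitted to the scores therefore overstates their predictability.

### 2.4 Tests for a change in the mean

In a CUSUM statistic, the factor $\widehat D(0)$ enters the numerator and the normalization alike.

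**Theorem 2.3.** *Suppose that (A-1)–(A-3) hold.*

*(i) $T_N\overset d\to\int_0^1\|B(x)\|^2dx$. In particular, $\mathbb P(T_N>q_{1-\alpha})\to\alpha$.*

*(ii) Let $x_0\in(0,1)$, and add $N^{-1/2}\delta$ to all curves with $t>Nx_0$, where $\|C^{-1/2}\delta\|\le\kappa$. Put $\hat\delta=(\langle\delta,\hat e_j\rangle)_{j\le k}$. Then*

$$\mathbb P(T_N>q_{1-\alpha})-\mathbb E\,\beta\big(\|\widehat F(0)^{-1/2}\hat\delta\|\big)\to0,$$

*where, for any unit vector $a\in\mathbb R^k$,*

$$\beta(r)=\mathbb P\Big(\int_0^1\big\|B(x)+r\,(\min(x,x_0)-xx_0)\,a\big\|^2dx>q_{1-\alpha}\Big).$$

The filter does not appear in (ii). The power is that of a test with prespecified directions, evaluated at $\hat e_1,\dots,\hat e_k$. Roughness thus affects this test only through the quality of the directions.

The second test behaves very differently.

**Theorem 2.4.** *Let $X_1,\dots,X_N$ be i.i.d. Gaussian curves with*

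$$\frac Nh=o\Big(\frac{\operatorname{Tr}C^2}{\lambda_1^2}\Big),\qquad \frac{(\operatorname{Tr}C)^2}{\operatorname{Tr}C^2}=o\big((N/h)^5\big).\tag{2.2}$$

*Then $T_N^{\rm LR}\overset P\to\infty$ for every $k\ge1$. In particular, $\mathbb P(T_N^{\rm LR}>q_{1-\alpha})\to1$.*

In the model of KDK, both traces are of order $N$. Hence (2.2) holds for all spikes, all their bulk functions and every bandwidth with $h\to\infty$ and $h=o(N^{4/5})$. This includes the usual choice $h\asymp N^{1/3}$.

The failure also occurs at effective ranks between $N/h$ and $N$, where $\widehat C$ is still consistent. Its cause is that $\widehat{\mathcal L}$ selects, among many directions, one in which the noise happens to vary slowly. The test then mistakes this variation for a change.

**Proof techniques** The proof of Theorems 2.2 and 2.3 has three ingredients.

1) We show that the leading empirical eigenvalues are at least of order $N^{-9/10}$ apart, whatever the population spectrum. For this, a Schur complement is compared with the Gaussian orthogonal ensemble (GOE) by optimal transport.

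2) We embed the sample in a series on a circle, whose Fourier coefficients are independent. Deleting a few frequencies moves the eigenvalues by about $N^{-1}$, which is much less than their spacing. The eigenfunctions are therefore stable under deletion, although they may be unstable from sample to sample. This yields the filter.

3) Invariance under rotations of the circle lets us remove the added curves.

Circulant embedding (Davies and Harte, 1987) and leave-out resolvent identities (Bai and Silverstein, 2010) are standard devices. The split into leading and trailing population coordinates follows KDK. Wu (2024) applied Caffarelli's theorem to Dyson Brownian motion for a different purpose.

**Remark 2.5.** Like KDK, we assume Gaussian data and a fixed number of components. Gaussianity is essential to our proofs, and we make no claim beyond it.

# Supplement

## A Proofs and technical details

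We write $a\lesssim b$ if $a/b$ is bounded by a constant depending only on $k$ and $\kappa$, and $c$ for small positive constants of this kind. The symbol $\tilde O(a)$ denotes a term bounded by $a$ times a fixed power of $\log N$. The sample size is always taken large enough, and we may assume $m=0$.

### A.1 Reduction to a circular series

Let $n=N+L$ be odd, with $\log^2N\le L\le\log^2N+2$, and let $\omega_l=2\pi l/n$ for $|l|<n/2$. Take independent centered Gaussian functions $d_l$, $0\le l<n/2$, with covariances $\mathcal F(\omega_l)$. Here $d_0$ is real and the others are circularly symmetric. Put $d_{-l}=\bar d_l$ and

$$X_t^\circ=n^{-1/2}\sum_ld_le^{\mathrm i\omega_lt},\qquad t\in\mathbb Z/n\mathbb Z .$$

This real series has autocovariances $\sum_r\Gamma_{\ell+rn}$.

By (A-2), the covariance operators of $(X_t)_{t\le N}$ and $(X^\circ_t)_{t\le N}$ both dominate $\kappa^{-1}\operatorname{Id}\otimes C$. Their difference lies between $\pm\varepsilon_N\operatorname{Id}\otimes C$, where $\varepsilon_N\lesssim Ne^{-L/\kappa}$. Each sample is therefore the sum of a common Gaussian part and a remainder with covariance at most $2\varepsilon_N\operatorname{Id}\otimes C$.

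In this coupling, the samples differ by $o_P(N^{-a})$ for every $a$. We will show for the second sample that the first $k$ eigengaps of $\widehat C$ exceed $1/N$ with probability tending to one. So the difference has no effect on any conclusion, and **we assume $X_t=X_t^\circ$ in Sections A.2–A.5.**

Let $\bar X^\circ$ be the mean of all $n$ curves, and set

$$S=\sum_{t=1}^n(X_t-\bar X^\circ)\otimes(X_t-\bar X^\circ)=\sum_{l\ne0}d_l\otimes d_l .$$

Its eigenvalues are $\mu_1\ge\mu_2\ge\dots$. Its real eigenfunctions $u_i$ carry independent random signs. Finally, put

$$g=n^{1/10},\qquad\eta=\sqrt g .$$

### A.2 Analysis of eigenvalue spacings

**Proposition A.1.** *With probability tending to one,*

$$n\lesssim\mu_k\le\mu_1\lesssim n,\qquad\min_{j\le k}(\mu_j-\mu_{j+1})\ge g,\qquad\sum_{k<i\le n}\frac1{\mu_k-\mu_i}\lesssim1,\tag{A.1}$$

*and $\langle Cu,u\rangle\gtrsim\|u\|^2$ for all $u$ in the span of $u_1,\dots,u_k$.*

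We need two lemmas. In both, $x_1\ge\dots\ge x_p$ are the eigenvalues of a $p\times p$ GOE matrix, with density proportional to $\exp(-\operatorname{Tr}M^2/4)$.

**Lemma A.2.** *Let $W$ be a standard $p\times p$ Wishart matrix with $q\ge1000p$ degrees of freedom, and let $A$ be a fixed symmetric matrix. The eigenvalues $\nu_1\ge\dots\ge\nu_p$ of $A+W$ can be coupled with $(x_i)$ so that, with probability $1-O(e^{-cq})$,*

$$\nu_j-\nu_i\ge\tfrac12\sqrt q\,(x_j-x_i)\qquad\text{for all }j<i .$$

*Proof.* The density of $W/\sqrt q$ is proportional to $e^{-\operatorname{Tr}V(M)}$, where

$$V(x)=\frac{\sqrt q}2x-\frac{q-p-1}2\log x .$$

Let $x_*=\sqrt q/2$. Then $0<V''<2$ on $[x_*,\infty)$ and $V'(x_*)\le-\sqrt q/4$. Extend $V$ from this half-line to a smooth function $\tilde V$ on $\mathbb R$ with $0\le\tilde V''\le2$. Put $U=\operatorname{Tr}\tilde V$, and let $\tilde M$ have density proportional to $e^{-U}$ on the symmetric matrices. Since traces of convex functions are convex, $\nabla^2U\preceq2\operatorname{Id}$.

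For a unit vector $v$ and $t\in\mathbb R$, it follows that

$$1=\mathbb E\,e^{U(\tilde M)-U(\tilde M+tvv^\top)}\ge e^{-t^2}\,\mathbb E\,e^{-t\,v^\top\tilde V'(\tilde M)v}.$$

A Chernoff bound on a $1/4$-net of the sphere gives

$$\mathbb P\big(\|\tilde V'(\tilde M)\|\ge\sqrt q/4\big)\le2\cdot9^pe^{-q/256}=O(e^{-cq}).$$

Thus $\tilde M\succeq x_*\operatorname{Id}$ with probability $1-O(e^{-cq})$. By (B3), the same holds for $W/\sqrt q$. The two densities are proportional on this set, so the two laws are within $O(e^{-cq})$ in total variation.

Let $O$ be an independent Haar orthogonal matrix. The density of $O(A/\sqrt q+\tilde M)O^\top$, multiplied by $e^{\|M\|_{\rm HS}^2}$, is an average of log-convex functions and hence log-convex. By (B1), the optimal transport map $\mathcal T$ from this law to the density proportional to $e^{-\|M\|^2_{\rm HS}}$ is monotone and $1$-Lipschitz.

Both laws are invariant under orthogonal conjugation. By uniqueness, $\mathcal T$ commutes with conjugation. Conjugating with sign matrices shows that it maps $\operatorname{diag}(y)$ to a diagonal matrix $\operatorname{diag}(y')$. Now compare $\operatorname{diag}(y)$ with the matrix in which $y_i$ and $y_j$ are swapped. Monotonicity and the Lipschitz bound give

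$$(y_i'-y_j')(y_i-y_j)\ge0,\qquad|y_i'-y_j'|\le|y_i-y_j| .$$

So $\mathcal T$ preserves the order of the eigenvalues and shrinks all their gaps. Twice the image matrix is a GOE matrix. ∎

Define $\sigma_i=n^{-0.395}$ for $i<n^{0.02}$, and $\sigma_i=n^{-1/6}i^{2/3}$ otherwise.

**Lemma A.3.** *Uniformly in $p\le n$, with probability $1-O(n^{-0.41})$, we have $x_j-x_i\gtrsim\sigma_i$ for all $j\le k$ and $j<i\le p$.*

*Proof.* Let $\gamma_i$ be the semicircle quantiles in (B2). With probability $1-O(n^{-1})$,

$$\max_i|x_i-\sqrt p\,\gamma_i|\le n^{0.01}p^{-1/6}.\tag{A.2}$$

For $p\ge n^{0.01}$ this follows from (B2). For smaller $p$ it follows from the norm bound $\max|x_i|\lesssim\sqrt p+\log n$. Since $2-\gamma_i\asymp(i/p)^{2/3}$, (A.2) proves the claim for $i\ge n^{0.02}$.

It remains to bound $\Delta=x_j-x_{j+1}$ from below. Condition on $x_{j+1},\dots,x_p$ and on the differences $x_i-x_j$, $i<j$. We may assume that these values are compatible with (A.2) for some $\Delta$. The joint eigenvalue density is proportional to $\prod_{i<l}(x_i-x_l)\,e^{-\sum x_i^2/4}$. So the conditional density of $\Delta$ is proportional to $\Delta e^{\phi(\Delta)}$, where

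$$\phi'(\Delta)\ge\sum_{i\le j}\Phi(x_i),\qquad\Phi(x)=\sum_{l>j+1}\frac1{x-x_l}-\frac x2 .$$

Put $a=n^{0.02}p^{-1/6}$, $t_0=n^{-1/6-0.02}$ and $w=2\sqrt p+2a$. For $\Delta\le t_0$, all eigenvalues are at most $2\sqrt p+a$. By (A.2) and the formula for the Stieltjes transform of the semicircle law,

$$\Phi(2\sqrt p+a)\ge\sum_{l>j+1}\frac1{w-\sqrt p\,\gamma_l}-\frac w2\ge-\frac{\sqrt{w^2-4p}}2-\frac{k+2}{2a}\ge-O(1/t_0).$$

Since $\Phi$ is decreasing, $\phi'\ge-O(1/t_0)$ on $[0,t_0]$. Comparing the intervals $[0,\sigma_1]$ and $[t_0/2,t_0]$, we find that the conditional probability of $\Delta\le\sigma_1$ is $O(\sigma_1^2/t_0^2)=O(n^{-0.41})$. ∎

*Proof of Proposition A.1.* Consider the columns $\mathbf x_i=(\langle X_t-\bar X^\circ,e_i\rangle)_{t\le n}$, which lie in $\mathbf 1^\perp\subset\mathbb R^n$. On this space put $K_p=\sum_{i>p}\mathbf x_i\mathbf x_i^\top$. The eigenvalues of $K_0$ are $\mu_1,\dots,\mu_{n-1}$.

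For a unit vector $v$, the quantity $v^\top K_pv$ is the squared norm of a Gaussian sequence with covariance $\lesssim\operatorname{diag}(\lambda_i)_{i>p}$. Also, $\sum_{i>p}\lambda_i^2\lesssim n\lambda_{p+1}$. The Hanson–Wright inequality and a net give, with probability at least $1-e^{-n}$,

$$\|K_p-\mathbb EK_p\|\lesssim n\sqrt{\lambda_{p+1}}.\tag{A.3}$$

In particular, $\mu_1\lesssim n$.

**Step 1: separation from the trailing coordinates.** Let $p_0=\#\{i:\lambda_i\ge\epsilon\}\ge k$, for a small constant $\epsilon$ chosen below. The matrix $\mathbb EK_{p_0}$ is diagonal in the Fourier basis, with eigenvalues $\tau(\omega_l)$, where

$$\tau(\omega)=\sum_{i>p_0}\langle\mathcal F(\omega)e_i,e_i\rangle .$$

This function is even, and $|\tau''|\lesssim n$.

Let $\mathcal V$ be the real span of the Fourier vectors whose frequencies lie within $\varrho$ of a fixed maximizer of $\tau$ or of its negative. Then $\dim\mathcal V\ge\varrho n/4$. By (A.3), the compression of $K_{p_0}$ to $\mathcal V$ is at least $\|K_{p_0}\|-O(\varrho^2+\sqrt\epsilon)\,n$.

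The Gram matrix of the projections of $\mathbf x_1,\dots,\mathbf x_k$ on $\mathcal V$ has expectation at least $\kappa^{-2}\dim\mathcal V$, and its entries have variance $O(n)$. Choose first $\varrho$ and then $\epsilon$ small. The min–max principle gives, with probability tending to one,

$$\mu_k\ge\|K_{p_0}\|+cn.\tag{A.4}$$

Let $u$ be a unit function in the span of $u_1,\dots,u_k$, and let $u'$ be its projection on $e_1,\dots,e_{p_0}$. Then $\sqrt{\mu_k}\le\sqrt{\mu_1}\|u'\|+\|K_{p_0}\|^{1/2}$. Hence $\|u'\|\gtrsim1$ and $\langle Cu,u\rangle\gtrsim1$.

**Step 2: choice of a Schur complement.** Since $\mathcal F\succeq C/\kappa$, the first $p_0$ columns contain an additive $N(0,(\epsilon/\kappa)\operatorname{Id})$ noise, independent across columns and of everything else.

Put $q=\lfloor n/2\rfloor$ and $\bar p=\lfloor q/(1000k)\rfloor$. Let $\mathcal P=\{p_0\}$ if $p_0\le k\bar p$, and $\mathcal P=\{\bar p,2\bar p,\dots,k\bar p\}$ otherwise. We claim that for some constant $c_1>0$, with probability tending to one,

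$$\text{for each }j\le k\text{ there is }p\in\mathcal P\text{ with }\operatorname{dist}(\mu_j,\operatorname{spec}K_p)\ge c_1n.\tag{A.5}$$

In the first case this is (A.4). In the second case, compress $K_{p-\bar p}-K_p$ to the span of the top $k$ eigenvectors of $K_p$, and condition on everything except the noise in these $\bar p$ columns. We obtain a noncentral $k\times k$ Wishart matrix. It dominates $\epsilon/\kappa$ times a standard one with $\bar p-k$ degrees of freedom.

Hence each of the top $k$ eigenvalues of $K_p$ drops by at least $cn$ whenever $p$ advances by $\bar p$. The eigenvalues with index $i\ge j$ therefore lie below $\mu_j-cn$. Each of the other $j-1$ eigenvalues lies within $cn/3$ of $\mu_j$ for at most one $p\in\mathcal P$. Since $|\mathcal P|=k$, (A.5) follows.

**Step 3: comparison with the GOE.** Fix $p\in\mathcal P$ and a deterministic $z\asymp n$. With $\mathbf X_p=(\mathbf x_1,\dots,\mathbf x_p)$, let $\nu_1(z)\ge\dots\ge\nu_p(z)$ be the eigenvalues of

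$$H(z)=\mathbf X_p^\top(z-K_p)^{-1}\mathbf X_p .$$

Condition on everything except the noise in $\mathbf X_p$. Suppose that $z\notin\operatorname{spec}K_p$ and that fewer than $k$ eigenvalues of $K_p$ exceed $z$.

On its positive spectral subspace, of dimension at least $n-k\ge p+q$, we have $(z-K_p)^{-1}\succeq1/z$. The corresponding rows of $|z-K_p|^{-1/2}\mathbf X_p$ thus contain an i.i.d. $N(0,\epsilon/(\kappa z))$ component, independent of the rest of that matrix. What remains of these rows has rank at most $p$, so after a rotation it vanishes in $q$ rows. Consequently,

$$H(z)\overset d=A+\frac{\epsilon}{\kappa z}W,$$

with $W$ as in Lemma A.2 and independent of $A$. By Lemmas A.2 and A.3, with conditional probability $1-O(n^{-0.41})$,

$$\nu_j(z)-\nu_i(z)\gtrsim n^{-1/2}\sigma_i\qquad(j\le k,\ j<i\le p).\tag{A.6}$$

**Step 4: conclusion.** The singular value $\sqrt{\mu_j}$ is a $1$-Lipschitz function of the data, whose covariance operator has bounded norm. By Gaussian concentration, $\mu_j$ lies within $\sqrt n\log n$ of its median with probability tending to one. Cover these $k$ intervals by a grid of mesh $g$. The grid has $O(n^{0.4}\log n)$ points. So, with probability tending to one, (A.6) holds at all grid points and all $p\in\mathcal P$ to which Step 3 applies.

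Fix $j\le k$, take $p$ from (A.5), and take a grid point $z$ with $|z-\mu_j|\le g$. Let $r<j$ be the number of eigenvalues of $K_p$ above $\mu_j$. For $|y-\mu_j|\le c_1n/2$, compute the inertia of

$$\begin{pmatrix}y-K_p&\mathbf X_p\\ \mathbf X_p^\top&\operatorname{Id}\end{pmatrix}$$

from its two Schur complements, $y-K_0$ and $\operatorname{Id}-H(y)$. This shows that $\nu_{i-r}(\mu_i)=1$ for every $\mu_i$ in this interval. On the interval we also have $\|H'(y)\|\lesssim1/n$.

For such $\mu_i$ with $i>j$, (A.6) therefore gives $\mu_j-\mu_i+g\gtrsim\sqrt n\,\sigma_{i-r}$. The right side is at least $n^{0.105}$, which is much larger than $g$. Hence

$$\mu_j-\mu_i\gtrsim\sqrt n\,\sigma_{i-r}.$$

This bound is trivial for the remaining $i\le n$, because $\sqrt n\,\sigma_i\le n$. Since $\sum_{i\le n}(\sqrt n\,\sigma_i)^{-1}\lesssim1$, (A.1) follows. ∎

### A.3 Analysis of the Fourier coefficients of the scores

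Let $0\preceq S'\preceq S$ be a real operator with eigenpairs $(\mu_i',u_i')$. Define

$$G'(z)=\sum_{i>k}\frac{u_i'\otimes u_i'}{z-\mu_i'},\qquad\theta_j'(\omega)=\operatorname{Tr}[\mathcal F(\omega)G'(\mu_j')],$$

and build $D'$ and $f'$ from $\theta'_j$ and $u_j'$ as in (2.1). Symbols without a prime refer to $S$ itself. The choice $S'=N\widehat C$ gives $\hat\theta_j$ and $\hat f$.

Assume (A.1), and let $|z-\mu_j|\le\eta$ for some $j\le k$. Since $\mu_i'\le\mu_i$, and $\mu_i'=0$ for $i\ge n$,

$$\|G'(z)\|\le2/g,\qquad\operatorname{Tr}[CG'(z)]\le\sum_{k<i\le n}\frac2{\mu_k-\mu_i}+\frac{\operatorname{Tr}C}z\lesssim1.\tag{A.7}$$

By (A-2), $\theta_j$ is therefore even, bounded and Lipschitz in $\omega$, uniformly in $n$.

Put $\zeta=\mu_j+\mathrm i\eta$. For $i>k$,

$$\Big|\frac1{z-\mu_i'}-\frac1{\zeta-\mu_i'}\Big|\le\frac2\eta\cdot\frac1{z-\mu_i'}.\tag{A.8}$$

The first $k$ terms of $(\zeta-S')^{-1}$ have norm at most $1/\eta$. Hence

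$$\operatorname{Tr}[\mathcal FG'(z)]=\operatorname{Tr}[\mathcal F(\zeta-S')^{-1}]+O(1/\eta).$$

If $S-S'$ has rank at most $r\ge1$, the resolvents of $S$ and $S'$ at $\zeta$ differ by at most $2r/\eta$ in trace norm. We conclude that

$$\sup_\omega\big|\operatorname{Tr}[\mathcal F(\omega)G'(z)]-\theta_j(\omega)\big|\lesssim r/\eta.\tag{A.9}$$

Let $M=\lceil\log^4n\rceil$. Let $\mathcal I$ consist of all sets $\{\pm l,\pm l'\}$ of nonzero frequency indices, with $l=l'$ allowed, and of all blocks

$$I_b=\{l:bM<|l|\le(b+1)M,\ |l|<n/2\},\qquad b\ge0 .$$

For $I\in\mathcal I$, put $S^I=S-\sum_{l\in I}d_l\otimes d_l$, and mark the associated objects with the superscript $I$.

Choose the sign of $u_j^I$ so that $\langle u_j,u_j^I\rangle\ge0$, breaking ties at random. Because the signs of the $u_j$ are fair coins, $(S^I,u_1^I,\dots,u_k^I)$ is still independent of $(d_l)_{l\in I}$. Conditioning on $S^I$ will always include these signs. Define

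$$y_l=\big(\langle d_l,u_j\rangle\big)_{j\le k},\qquad y_l^I=D^I(\omega_l)\big(\langle d_l,u_j^I\rangle\big)_{j\le k},\qquad G_j^\perp=\sum_{i\ne j}\frac{u_i\otimes u_i}{\mu_j-\mu_i}.$$

**Lemma A.4.** *There are $c_2>0$ and an event $\Omega$, invariant under cyclic time shifts and with $\mathbb P(\Omega)\to1$, on which (A.1) holds and, uniformly in $j\le k$, $\omega$, $I\in\mathcal I$ and $l\in I$:*

*(a) $\theta_j(\omega)\le1-c_2$ and $\|G_j^\perp d_l\|^2\lesssim1/\eta$.*

*(b) $y_l=\tilde O(1)$, and each of $u_j-u_j^I$, $\theta_j-\theta_j^I$, $f-f^I$ and $y_l-y_l^I$ is $\tilde O(1/\eta)$.*

*Proof.* Condition on $S^I$. We have

$$\|C^{1/2}G^I(z)C^{1/2}\|_{\rm HS}^2\le\|G^I(z)\|\operatorname{Tr}[CG^I(z)] .$$

Gaussian tail bounds and the Hanson–Wright inequality give the following, with probability $1-O(n^{-3})$. For all $l,l'\in I$, $i\le k$ and $z\in[\mu_{k+1}^I+g,\,n^2]$, we have $\|d_l\|\le n$, $|\langle d_l,u_i^I\rangle|\le\log n$ and

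$$\big|\langle G^I(z)d_{l'},d_l\rangle-\mathbb 1_{\{l=l'\}}\operatorname{Tr}[\mathcal F(\omega_l)G^I(z)]\big|\le\frac{\log^2n}\eta\operatorname{Tr}[CG^I(z)]^{1/2}+\frac1n .$$

Uniformity in $z$ follows from a grid of polynomial size. Let $\Omega$ be the intersection of these $O(n^2)$ events with the event of Proposition A.1. A cyclic shift multiplies each $d_l$ by a phase, so $\Omega$ is invariant.

Define $Y$ by $Yx=(\langle x,d_l\rangle)_{l\in I}$, so that $S=S^I+Y^*Y$. Let $\Theta=\operatorname{diag}(\theta_j(\omega_l))_{l\in I}$. On $\Omega$, (A.7)–(A.9) yield

$$YG^I(\mu_j)Y^*=\Theta+\tilde O(1/\eta),\qquad Y(\zeta-S^I)^{-1}Y^*=\Theta+\tilde O(1/\eta).\tag{A.10}$$

**Proof of (a).** Take $I=\{\pm l\}$. The Woodbury identity and (A.10) give

$$\operatorname{Id}+Y(\zeta-S)^{-1}Y^*=\big((1-\theta_j(\omega_l))\operatorname{Id}+\tilde O(1/\eta)\big)^{-1}.\tag{A.11}$$

The norm of the left side is at most $1+\operatorname{Tr}[Y|\zeta-S|^{-1}Y^*]$. The sum of these bounds over $0<l<n/2$ is at most $n+\sum_i\mu_i/|\zeta-\mu_i|\lesssim n$. Thus, for a deterministic $\varepsilon_n\to0$,

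$$\frac1n\sum_{0<l<n/2}\frac1{|1-\theta_j(\omega_l)|+\varepsilon_n}\lesssim1 .$$

Let $s=\min_\omega|1-\theta_j(\omega)|$. Since $\theta_j$ is Lipschitz, the left side is at least $c\log\frac1{s+\varepsilon_n+1/n}-O(1)$. So $s\gtrsim1$, and $1-\theta_j$ has constant sign.

If this sign were negative, the trace of (A.11) would have negative real part for every $l$. But these real parts sum to

$$n-1+\operatorname{Re}\sum_i\frac{\mu_i}{\zeta-\mu_i}\ge n-1-\frac{k\mu_1}\eta>0 .$$

This proves $\theta_j\le1-c_2$.

In particular, (A.11) is bounded. Taking the imaginary part of a diagonal entry gives

$$\eta\sum_i\frac{|\langle d_l,u_i\rangle|^2}{(\mu_j-\mu_i)^2+\eta^2}\lesssim1 .$$

Since $|\mu_j-\mu_i|\ge\eta$ for $i\ne j$, the second claim follows.

**Proof of (b).** Let $\Pi$ be the projection on the span of $u_1^I,\dots,u_k^I$. The equation $(\mu_j-S^I)u_j=Y^*Yu_j$ implies

$$u_j=\Pi u_j+G^I(\mu_j)Y^*Yu_j,\qquad Yu_j=\big(\operatorname{Id}-YG^I(\mu_j)Y^*\big)^{-1}Y\Pi u_j.\tag{A.12}$$

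By (a) and (A.10), $Yu_j=\tilde O(1)$. By (A.7), $\|u_j-\Pi u_j\|^2=\tilde O(1/g)$.

Ky Fan's maximum principle gives

$$\sum_{j\le k}(\mu_j-\mu_j^I)\le\sum_{j\le k}\|Yu_j\|^2=\tilde O(1),$$

and each term on the left is nonnegative. So for $i\le k$ with $i\ne j$,

$$|\langle u_j,u_i^I\rangle|=\frac{|\langle Yu_j,Yu_i^I\rangle|}{|\mu_j-\mu_i^I|}=\tilde O(1/g).$$

Hence $u_j-u_j^I=\tilde O(1/\eta)$. Formula (A.9) with $z=\mu_j^I$ gives the claims for $\theta_j^I$ and $f^I$. Inserting these estimates in (A.12) gives the claim for $y_l$. ∎

From now on, set $D^I=0$ unless all $\theta_j^I$ are defined and at most $1-c_2/2$. This changes nothing on $\Omega$ and makes $f^I$ bounded. We then have the following key fact.

> **(G)** Given $S^I$, the vectors $y_l^I$ with $l\in I$, $l>0$, are independent, circularly symmetric Gaussian vectors with covariances $f^I(\omega_l)$, and $y_{-l}^I=\overline{y_l^I}$.

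### A.4 Removal of the added curves

Put $\xi_t=0$ for $N<t\le n$, and let $\hat y_l=n^{-1/2}\sum_t\xi_te^{-\mathrm i\omega_lt}$. Then $\hat y_0=0$. We align the sign of $\hat e_j$ with that of $u_j$, so it remains a fair coin.

**Lemma A.5.** *For $j\le k$, we have $\mu_j-N\hat\lambda_j=O_P(L)$. Moreover, $\hat e_j-u_j$, $\hat\theta_j-\theta_j$ and $\hat f-f$ are $o_P(1)$, uniformly in $\omega$. For deterministic weights $w_l\ge0$,*

$$\sum_{l\ne0}w_l\|\hat y_l-y_l\|^2=O_P(L^2/\eta)\sum_{l\neq0}w_l .$$

*Proof.* Define $R$ by $Rx=(\langle x,X_t-\bar X^\circ\rangle)_{N<t\le n}$, and let $Q=\operatorname{Id}+\mathbf 1\mathbf 1^\top/N$. Then

$$N\widehat C=S-R^*QR,\qquad\operatorname{Id}\preceq Q\preceq2\operatorname{Id}.$$

Suppose that a random function $v$ changes only by a phase under cyclic shifts. Averaging over the shifts gives

$$\mathbb E\big[\mathbb 1_\Omega\|Rv\|^2\big]=\frac Ln\,\mathbb E\big[\mathbb 1_\Omega\langle Sv,v\rangle\big]\lesssim L\,\mathbb E\big[\mathbb 1_\Omega\|v\|^2\big].\tag{A.13}$$

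In the same way, by (A.1),

$$\mathbb E\big[\mathbb 1_\Omega\|RG_j^\perp\|_{\rm HS}^2\big]=\frac Ln\,\mathbb E\Big[\mathbb 1_\Omega\sum_{i\ne j}\frac{\mu_i}{(\mu_j-\mu_i)^2}\Big]\lesssim\frac Lg .$$

Let $s_j=\mu_j-N\hat\lambda_j\ge0$. Ky Fan's principle, applied to $S$ and to $N\widehat C$, and (A.13) show that

$$\sum_{j\le k}\|R\hat e_j\|^2\le\sum_{j\le k}s_j\le2\sum_{j\le k}\|Ru_j\|^2=O_P(L).$$

Put $v_j=\hat e_j-\langle\hat e_j,u_j\rangle u_j$. Applying $G_j^\perp$ to the eigenvalue equation for $\hat e_j$ yields

$$v_j=s_jG_j^\perp v_j-G_j^\perp R^*QR\hat e_j .$$

Thus $\|v_j\|=O_P(L/\eta)$. Together with (A.9) for $S'=N\widehat C$ and $r=L$, this proves the $o_P(1)$ claims.

The same equation gives

$$|\langle v_j,d_l\rangle|\le s_j\|v_j\|\,\|G_j^\perp d_l\|+2\|R\hat e_j\|\,\|RG_j^\perp d_l\| .$$

By Lemma A.4(a) and (A.13) with $v=G_j^\perp d_l$,

$$\sum_{l\neq0}w_l|\langle v_j,d_l\rangle|^2=O_P(L^2/\eta)\sum_{l\neq0}w_l .$$

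We also have $1-\langle\hat e_j,u_j\rangle\le\|v_j\|^2$, and $y_l=\tilde O(1)$ on $\Omega$.

Finally, for $l\neq 0$, the $j$th entry of $\hat y_l$ differs from $\langle d_l,\hat e_j\rangle$ only through the $L$ deleted terms and the change of centering. The difference is at most $2\sqrt{L/n}\,\|R\hat e_j\|=O_P(L/\sqrt n)$, uniformly in $l$. ∎

### A.5 Proofs of Theorems 2.2 and 2.3

*Proof of Theorem 2.2.* Part (i) follows from Proposition A.1, Lemmas A.4 and A.5, the inequality $N\hat\lambda_{k+1}\le\mu_{k+1}$ and the bounds $C/\kappa\preceq\mathcal F\lesssim C$.

**Proof of (ii).** Fourier inversion gives

$$\frac1{\sqrt n}\sum_{t\le s}\xi_t=\sum_{l\ne0}a_l(s)\,\hat y_l,\qquad a_l(s)=\frac1n\sum_{t=1}^se^{\mathrm i\omega_lt},\qquad|a_l(s)|\le\frac1{|l|}.$$

By Lemma A.5 with $w_l=1/|l|$ and the Cauchy–Schwarz inequality, we may replace $\hat y_l$ by $y_l$. By Lemma A.4, we may then replace $y_l$ by $y_l^{I_b}$ for $l\in I_b$. Both errors are $o_P(1)$, uniformly in $s$.

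By (G), the contribution of a block $I_b$ with $b\ge1$ is conditionally centered Gaussian, with variance $O(1/(b^2M))$. A union bound over $s$ and $b$ shows that, with probability tending to one, these blocks together contribute at most a constant times

$$\sum_{1\le b\le n}\frac{\sqrt{\log n}}{b\sqrt M}=o(1).$$

For $I=I_0$, write $y_l^I=f^I(\omega_l)^{1/2}Z_l$. Here $Z_1,Z_2,\dots$ are independent standard complex Gaussian vectors, independent of $S^I$, and $Z_{-l}=\bar Z_l$. For $0<|l|\le M$, on $\Omega$,

$$f^I(\omega_l)=f^I(0)+\tilde O(1/n),\qquad a_l(\lfloor Nx\rfloor)=\frac{e^{2\pi\mathrm ilx}-1}{2\pi\mathrm il}+\tilde O(1/n).$$

Wiener's series

$$B(x)=\sum_{l\ne0}Z_l\,\frac{e^{2\pi\mathrm ilx}-1}{2\pi\mathrm il}$$

converges uniformly, almost surely, and is a standard Brownian bridge. We obtain, uniformly in $x$,

$$\frac1{\sqrt N}\sum_{t\le Nx}\xi_t=f^{I_0}(0)^{1/2}B(x)+o_P(1),\tag{A.14}$$

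with $B$ independent of $S^{I_0}$. Since $f^{I_0}(0)=\hat f(0)+o_P(1)$, part (ii) follows from (i).

**Proof of (iii).** We first show that, for deterministic weights with $\sum|w_l|\le1$ and $\max|w_l|\to0$,

$$\sum_{l\ne0}w_l\big(\hat y_l\hat y_l^*-\hat f(\omega_l)\big)\overset P\to0.\tag{A.15}$$

Let $U_l$ be a fixed entry of $y_ly_l^*-f(\omega_l)$, and define $U_l^I$ likewise from $y_l^I$ and $f^I$. For $I=\{\pm l,\pm l'\}$, Lemma A.4 gives, uniformly in $l$ and $l'$,

$$\mathbb E\big[\mathbb 1_\Omega U_l\overline{U_{l'}}\big]=\mathbb E\big[\mathbb 1_\Omega U_l^I\overline{U_{l'}^I}\big]+o(1).$$

By (G), the $U_l^I$ have bounded fourth moments. Removing the indicator on the right therefore costs $O(\mathbb P(\Omega^c)^{1/2})=o(1)$. Without the indicator, the expectation is bounded, and by (G) it vanishes unless $l'=\pm l$. So $\mathbb E[\mathbb 1_\Omega|\sum w_lU_l|^2]\to0$. Lemma A.5 and the Cauchy–Schwarz inequality now give (A.15).

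For $\ell\le L$, the empirical autocovariance equals $N^{-1}\sum_le^{\mathrm i\ell\omega_l}\hat y_l\hat y_l^*$. Its claimed approximation follows from (A.15) and the Lipschitz continuity of $\hat f$.

With $\xi_t=0$ outside $\{1,\dots,N\}$, we have

$$\widehat\Sigma=\frac1{Nh}\sum_{s\in\mathbb Z}\Big(\sum_{t=s+1}^{s+h}\xi_t\Big)\Big(\sum_{t=s+1}^{s+h}\xi_t\Big)^{\!\top}.$$

Reading the indices modulo $n$ and summing over one period changes only $O(h)$ terms. Each of them is $o_P(N)$, uniformly, by (A.14) and $h=o(N)$. Hence

$$\widehat\Sigma=\frac nN\sum_lw_l\,\hat y_l\hat y_l^*+o_P(1),\qquad w_l=\frac1{nh}\Big|\sum_{t=1}^he^{\mathrm i\omega_lt}\Big|^2 .$$

These Fejér weights sum to one, are at most $h/n$, and concentrate at frequency zero. So (A.15) gives $\widehat\Sigma=\hat f(0)+o_P(1)$. ∎

*Proof of Theorem 2.3.* Part (i) follows from Theorem 2.2 and the continuous mapping theorem.

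For (ii), add the shift to the circular series at all times $Nx_0<t\le n$. The covariance of that series dominates $\kappa^{-1}\operatorname{Id}\otimes C$, so the shift has bounded Cameron–Martin norm. The shifted law is therefore contiguous to the original one, and all error terms shown above to be $o_P(1)$ remain so.

The $d_l$ with $l\in I_0$ are still independent of $S^{I_0}$. They now have means $b_l\delta$, where $|b_l|\lesssim1/|l|$. By Fourier inversion, uniformly in $x$,

$$\sum_{l\in I_0}a_l(\lfloor Nx\rfloor)\,b_l\to-(\min(x,x_0)-xx_0).$$

So the right side of (A.14) acquires the additional term

$$-(\min(x,x_0)-xx_0)\,\widehat D(0)\hat\delta .$$

The vector $\hat f(0)^{-1/2}\widehat D(0)\hat\delta$ is bounded in probability. Up to $o_P(1)$, it is determined by $S^{I_0}$, which is independent of $B$. By (2.1), its norm is $\|\widehat F(0)^{-1/2}\hat\delta\|$. The claim follows from the rotation invariance of $B$ and the continuity of the limit laws. ∎

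### A.6 Proof of Theorem 2.4

We return to the original sample and may assume $\lambda_1=1$. Put $\nu=N/h$, $\tau_1=\operatorname{Tr}C$ and $\tau_2=\operatorname{Tr}C^2\le\tau_1$.

Let $\mathbf X$ be the operator $x\mapsto(\langle x,X_t\rangle)_{t\le N}$, and let $J$ be the centering matrix. Put $W_{st}=h^{-1}(1-|s-t|/h)_+$ and $V=JWJ$. Then

$$0\preceq V\preceq\operatorname{Id},\qquad\operatorname{Tr}V\le\nu,\qquad\nu\widehat{\mathcal L}=\mathbf X^*V\mathbf X .$$

Let $(\mu,u)$ be the top eigenpair of

$$K=V^{1/2}\mathbf X\mathbf X^*V^{1/2}=\tau_1V+E .$$

We use one moment bound repeatedly. Let $\mathbf G$ have i.i.d. standard normal entries, and let $0\preceq A,\Lambda\preceq\operatorname{Id}$ be of trace class. Then

$$\mathbb E\big\|A^{1/2}(\mathbf G\Lambda\mathbf G^*-\operatorname{Tr}\Lambda)A^{1/2}\big\|\lesssim\sqrt{\operatorname{Tr}A\,\operatorname{Tr}\Lambda^2}+\operatorname{Tr}A.\tag{A.16}$$

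To see this, symmetrize with an independent copy $\mathbf G'$ and rotate the pair by $\pi/4$. This bounds the left side by $2\mathbb E\|A^{1/2}\mathbf G\Lambda\mathbf G'^*A^{1/2}\|$. Then apply Chevet's inequality twice. In particular, $\|E\|=O_P(\sqrt{\nu\tau_2})=o_P(\tau_2)$.

**Step 1: reduction to one coordinate.** Fix a nonzero smooth function $\chi$, compactly supported in $(0,1)$, with $\chi(1-x)=-\chi(x)$. Let $\psi$ be the unit vector proportional to $(\chi(t/N))_{t\le N}$. Both $\psi$ and $W\psi$ sum to zero, so $V\psi=W\psi$. The vector of first differences of $V\psi$ has norm $O(1/N)$, and

$$\langle V\psi,\psi\rangle=1-O(\nu^{-2}).$$

Using a two-dimensional space of such functions shows that the second eigenvalue of $V$ tends to one.

Put $\varphi=V^{1/2}\psi/\|V^{1/2}\psi\|$ and $a=|\langle u,\varphi\rangle|$. If $\tilde e$ is the top eigenfunction of $\widehat{\mathcal L}$, then $u=\pm V^{1/2}\mathbf X\tilde e/\sqrt\mu$. Summation by parts gives

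$$a^2\lesssim\frac{\langle J\mathbf X\tilde e,V\psi\rangle^2}\mu\lesssim\frac1{N^2\mu}\sum_{s=1}^N\Big(\sum_{t\le s}\langle X_t-\bar X,\tilde e\rangle\Big)^2\le\frac{T_N^{\rm LR}}\nu .$$

The last step holds because the normalizing matrix in $T_N^{\rm LR}$ is diagonal, with first entry $\mu/\nu$. It now suffices to show that $\nu a^2\overset P\to\infty$.

**Step 2: a variational inequality.** Write $\pm u=a\varphi+\sqrt{1-a^2}\,u'$ with a unit vector $u'\perp\varphi$. Let $u^0$ be the top eigenvector of the compression of $K$ to $\varphi^\perp$.

Replacing $u'$ by $\pm u^0$ cannot increase the Rayleigh quotient of $u$, while $\langle Ku^0,u^0\rangle\ge\langle Ku',u'\rangle$. So if $0<a<1$, then $\langle K\varphi,u'\rangle\ge|\langle K\varphi,u^0\rangle|$. The eigenvalue equation in the direction $\varphi$ gives

$$\big(\mu-\langle K\varphi,\varphi\rangle\big)\,a\ge\sqrt{1-a^2}\;|\langle K\varphi,u^0\rangle|.\tag{A.17}$$

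This is trivial if $a=1$. If $a=0$, then $u^0$ is a top eigenvector of $K$ and both sides vanish.

**Step 3: the right side of (A.17).** The matrix $V^{1/2}$ maps $\varphi^\perp$ into $\psi^\perp$. Hence $u^0$ and $r=\mathbf X^*V^{1/2}u^0$ depend only on the restriction of $\mathbf X^*$ to $\psi^\perp$. This restriction is independent of $\mathbf X^*\psi\sim N(0,C)$. Given the restriction,

$$\langle K\varphi,u^0\rangle=\langle\mathbf X^*V^{1/2}\varphi,r\rangle$$

is therefore Gaussian with variance $\langle V\psi,\psi\rangle\langle Cr,r\rangle$.

By interlacing, $\langle Ku^0,u^0\rangle$ is at least the second eigenvalue of $K$. Since $\|E\|=o_P(\tau_1)$, it follows that $\langle Vu^0,u^0\rangle\overset P\to1$. Now (A.16) with $\Lambda=C^2$ gives

$$\langle Cr,r\rangle=\tau_2\langle Vu^0,u^0\rangle+O_P(\sqrt{\nu\tau_2})=\tau_2(1+o_P(1)).$$

Since a Gaussian density is bounded by the inverse of its standard deviation,

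$$\frac{\sqrt{\tau_2}}{|\langle K\varphi,u^0\rangle|}=O_P(1).\tag{A.18}$$

**Step 4: the left side of (A.17).** Let $\varrho=(\nu/\tau_2)^{1/4}\to0$, and let $P$ be the spectral projection of $V$ on $(1-\varrho,1]$. The matrix $W$ is a compression of a circulant matrix of size $2N$ with symbol

$$\Big(\frac{\sin(h\omega/2)}{h\sin(\omega/2)}\Big)^2 .$$

This symbol exceeds $1-\varrho$ only if $|\omega|\lesssim\sqrt\varrho/h$. By interlacing, $\operatorname{rank}P\lesssim1+\sqrt\varrho\,\nu=o(\nu)$. So (A.16) gives $\|PEP\|=o_P(\sqrt{\nu\tau_2})$.

With $s=\|u-Pu\|$, we obtain

$$\mu\le\tau_1-\tau_1\varrho s^2+\|PEP\|+3\|E\|s\le\tau_1+\|PEP\|+\frac{9\|E\|^2}{4\tau_1\varrho}=\tau_1+o_P(\sqrt{\nu\tau_2}).$$

On the other hand, $\langle V\varphi,\varphi\rangle\ge\langle V\psi,\psi\rangle$ by the Cauchy–Schwarz inequality. Hence

$$\langle K\varphi,\varphi\rangle\ge\tau_1-O(\tau_1/\nu^2)-O_P(\sqrt{\tau_2}).$$

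By (2.2), it follows that $\mu-\langle K\varphi,\varphi\rangle=o_P(\sqrt{\nu\tau_2})$. With (A.17) and (A.18), we get $\nu a^2/(1-a^2)\overset P\to\infty$. Since $\nu\to\infty$, this implies $\nu a^2\overset P\to\infty$. ∎

## B Background results

**(B1) Contraction theorem** (Caffarelli, 2000; in this form, Theorem 1 of Chewi and Pooladian, 2023). Let $e^{-U_1}$ and $e^{-U_2}$ be smooth probability densities on $\mathbb R^d$ with finite second moments. Suppose that $\nabla^2U_1\preceq a\operatorname{Id}\preceq\nabla^2U_2$ for some $a>0$. Then the quadratic optimal transport map from the first density to the second is $1$-Lipschitz. By Brenier's theorem, this map is unique and is the gradient of a convex function.

**(B2) Rigidity** (a consequence of Theorem 2.2 of Erdős, Yau and Yin, 2012). Let $\gamma_i$ be such that the semicircle law on $[-2,2]$ gives mass $i/p$ to $[\gamma_i,2]$. For all $\varepsilon,a>0$ and large $p$, the GOE eigenvalues satisfy

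$$\mathbb P\Big(\max_i|x_i-\sqrt p\,\gamma_i|>p^{-1/6+\varepsilon}\Big)\le p^{-a}.$$

**(B3) Gaussian inequalities** (Davidson and Szarek, 2001; Vershynin, 2018). Let $Z$ be a standard Gaussian vector and $\mathbf G$ a standard Gaussian $q\times p$ matrix.

- Hanson–Wright: $|Z^\top AZ-\operatorname{Tr}A|\lesssim\sqrt t\,\|A\|_{\rm HS}+t\|A\|$ with probability at least $1-2e^{-t}$.
- Chevet: $\mathbb E\|A\mathbf GA'\|\le\|A\|\|A'\|_{\rm HS}+\|A\|_{\rm HS}\|A'\|$.
- For $q\ge p$, the smallest singular value of $\mathbf G$ is at least $\sqrt q-\sqrt p-t$ with probability at least $1-e^{-t^2/2}$.
- A $1$-Lipschitz function of $Z$ lies within $t$ of its median with probability at least $1-e^{-t^2/2}$.

The dimension-free statements extend to Hilbert spaces by truncation.
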